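# Optimal enumeration of minimum transversals in hypergraphs of rank 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochefert, Couturier, Gaspers and Kratsch list the minimal transversals of an $n$-vertex hypergraph of rank 3, and thereby count its minimum transversals, in time $O(1.6755^n)$. We give bounds that depend on the size of the transversals. Let $m\in\{4,\dots,8\}$ and suppose that the transversal number is $(1-2/m)n$. We prove that there are at most $\binom m2^{n/m}$ minimum transversals, and that a randomized algorithm lists them in time $O^*\big(\binom m2^{n/m}\big)$. Both bounds are optimal. The same greedy scheme lists all minimal transversals in time $O(1.598^n)$.

## 1 Introduction

A *transversal* of a hypergraph $H=(V,E)$ is a vertex set that meets every hyperedge. It is *minimal* if no proper subset is a transversal, and *minimum* if it has the least possible size $\tau(H)$. We consider hypergraphs of *rank* at most 3, that is, with hyperedges of at most three vertices. We write $n=|V|$, and $O^*$ hides polynomial factors.

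**Prior to this work.** Cochefert et al. [3] enumerate the minimal transversals in time $O(1.6755^n)$. Monotone local search lowers the base to $5/3$ [5], and Gaspers and Lee [6] reach $1.6627$. Disjoint complete hypergraphs on five vertices have $10^{n/5}$ minimal transversals [12, 10].

The dependence on the size has been studied mainly for minimum transversals. Gurumukhani, Künnemann and Paturi [8] conjecture, in the wider setting of CNF formulas, that block constructions are extremal. Gurumukhani, Kleber, Paturi, Rosin, Saks and Talebanfard [7] prove the upper bound $2^{\tau}(3/2)^{(n-\tau)/2}$, also for non-monotone formulas. It is tight at $\tau=n/2$, but not beyond. We claim nothing new for sizes up to $n/2$.

**Techniques and results.** Our main result, Theorem 1, gives tight bounds at $\tau/n=3/5,\ 2/3,\ 5/7$ and $3/4$. Throughout $n/2\le\tau\le 3n/4$ it is within a factor $1.011^n$ of optimal when $n-\tau$ is even.

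The algorithm grows the complement of a transversal at random, preferring vertices that exclude few others. It then closes its list under exchanges of single vertices. Consequently we need to bound the probability of a solution only on average over a family closed under exchanges. In such a family, each local configuration that makes a solution too unlikely can be charged to a configuration that makes a neighboring solution more likely.

Theorem 2 treats arbitrary minimal transversals. Table 1 summarizes the bounds.

| Size$/n$ | Lower bound | Minimum transversals | Minimal transversals |
|---|---|---|---|
| $3/5$ | $10^{n/5}$ | $10^{n/5}<1.5849^n$ | $1.5966^n$ |
| $2/3$ | $15^{n/6}$ | $15^{n/6}<1.5705^n$ | $1.5818^n$ |
| $5/7$ | $21^{n/7}$ | $21^{n/7}<1.5449^n$ | $1.5556^n$ |
| $3/4$ | $28^{n/8}$ | $28^{n/8}<1.5167^n$ | $1.5266^n$ |

*Table 1. Bounds on the number of transversals of a given size. Each upper bound is also a running time, up to a polynomial factor.*

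The natural goal is to show that disjoint complete hypergraphs are extremal for *minimal* transversals of *every* size. We fall short of it: our tight bounds concern minimum transversals and stop at $3n/4$. Also, unlike the algorithm of [3], ours are randomized and store their output.

**Other related work.** Analyzing a greedy process along a random order is a familiar idea from Caro and Tuza [2] and Paturi, Pudlák and Zane [11]. Random orders are used to enumerate minimum-weight solutions in [9]. Counting minimum transversals is a generalized Turán problem. In that setting, a product like the one in Theorem 2 goes back to de Caen [4] and Bodnár [1].

## 2 Preliminaries

Hyperedges are nonempty. A set is *independent* if it contains no hyperedge. Minimal and minimum transversals are the complements of maximal and maximum independent sets.

Independent sets of size at most 2 can be listed directly. Replacing each smaller hyperedge by all triples containing it does not change the independent sets of size at least 3. So in the lemmas below $H$ is 3-uniform and $s\ge3$.

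Let $A$ be independent. A vertex $v\notin A$ is *free* if $A+v$ is independent, and *blocked* otherwise. For free $v$, let $\deg_A(v)$ be the number of other free vertices that become blocked when $v$ is added.

Let $I$ be a maximal independent set and $v\notin I$. The graph $L_I(v)$ consists of the pairs $\{a,b\}\subseteq I$ with $\{a,b,v\}\in E$. It has at least one edge. We call $v$

- *simple* if this graph has exactly one edge;
- a *star* if it has at least two edges, all through a common center;
- *wide* otherwise.

For $a\in I$, let $N_I(a)$ be the set of $v\notin I$ such that $a$ lies in every edge of $L_I(v)$. These are exactly the $v\notin I$ for which the *exchange* $I-a+v$ is independent. We drop the subscript $I$ when it is clear.

A nonempty family of maximal independent sets of size $s$ is *closed* if it contains every independent exchange of each of its members. The maximum independent sets form a closed family, and so does each of their connected components under exchanges.

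**Lemma 1.** *Let $I$ belong to a closed family, let $v\in N(a)$, and let $J=I-a+v$.*

1. *$L_J(a)$ is obtained from $L_I(v)$ by renaming $a$ as $v$.*
2. *For every other $w\in N(a)$ there is $z\in I-a$ with $\{v,w,z\}\in E$.*

*Proof.* Since $I$ and $J$ are independent, every hyperedge inside $I+v$ contains both $a$ and $v$. This gives the first claim. Since $J$ is maximal, $J+w$ contains a hyperedge through $w$. It contains $v$ because $I-a+w$ is independent. ∎

Given positive weights $r_A(v)$, the *greedy process* starts with $A=\emptyset$. While free vertices remain, it adds one with probability proportional to its weight. Let $R(A)$ be the total weight of the free vertices, and let $P(I)$ be the probability of ending in $I$.

**Lemma 2.** *Let $a_1,\dots,a_s$ be a uniformly random ordering of a maximal independent set $I$, and put $A_j=\{a_1,\dots,a_j\}$. Then*
$$-\ln P(I)\le\sum_{j=0}^{s-1}\mathbb E\Big[\ln\frac{R(A_j)}{s-j}-\ln r_{A_j}(a_{j+1})\Big].$$

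*Proof.* We have $P(I)=s!\,\mathbb E\prod_j r_{A_j}(a_{j+1})/R(A_j)$. Apply Jensen's inequality. ∎

## 3 Minimum transversals

### 3.1 Measure

Fix an integer $m$ with $4\le m\le8$. Put
$$D=m-2,\qquad M=2m-2,\qquad \Lambda=\frac1{2m}+\frac1M,\qquad \ell=\frac1{6m(M-1)}.$$
The *measure* of an instance with $n$ vertices and independent sets of size $s$ is
$$\mu=\frac s2\ln\binom m2+\Lambda(2n-ms).$$

For $a\in I$, let $d_a=|N(a)|$, $u_a=D-d_a$ and $\hat d_a=\min\{d_a,D+1\}$. Writing $x_+=\max\{x,0\}$, define
$$\eta_a=\frac1m\min\Big\{\frac14+\frac{(u_a)_+}{2m},\ \frac25\Big\},\qquad
\pi_a=\begin{cases}\ell&\text{if }d_a\le D,\\[2pt] \ell\,\dfrac{D-1}{d_a-1}&\text{if }d_a>D.\end{cases}$$
These quantities satisfy
$$\frac{\eta_a}6+\ell\hat d_a\le\frac1{24m}+\ell(m-1),\qquad \eta_a+2\ell\hat d_a\le\frac1{2m}.\tag{1}$$
The first inequality follows from $\ell\ge1/(12m^2)$. For $u_a\le0$, the second follows from $\ell(m-1)\le1/(10m)$. For real $u_a>0$, its left side is largest at $u_a=0.3m$, and there $d_a=0.7m-2\le0.3(M-1)$.

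### 3.2 Algorithm

The algorithm receives $H$ and $s=n-\tau(H)$.

**Step 1.** Run the greedy process $\lceil 2ne^\mu\rceil$ times with weights
$$r_A(v)=\frac2{m+\deg_A(v)}.$$
Store the resulting sets of size $s$.

**Step 2.** Close the stored family under independent exchanges by breadth-first search. Output the complements of its members.

### 3.3 Analysis

Fix a closed family $\mathcal F$ of sets of size $s$, and let $\operatorname{avg}$ denote the uniform average over $I\in\mathcal F$. We will show that $\operatorname{avg}(-\ln P(I))\le\mu$.

Order $I$ at random, and let $A(a)$ be the set of vertices preceding $a$. For a function $\varphi$ on subsets of $I$ with $\varphi(I)=0$, put
$$\langle\varphi\rangle=\sum_{j<s}\frac{\mathbb E\varphi(A_j)}{s-j}=\int_0^1\frac{\mathbb E\varphi(I_x)}{1-x}\,dx.\tag{2}$$
Here $I_x$ contains each vertex of $I$ independently with probability $x$. The equality holds because $\int_0^1\binom sjx^j(1-x)^{s-j-1}dx=1/(s-j)$.

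For $A\subseteq I$ and $v\notin I$, let $\kappa_A(v)$ count the $a\in I\setminus A$ with $v\in N(a)$. If $\kappa_A(v)>0$, then $v$ is free. For $a\in I\setminus A$, put $q_A(a)=1+\sum_{v\in N(a)}1/\kappa_A(v)$. Define
$$C(a)=\mathbb E\big[q_{A(a)}(a)\,r_{A(a)}(a)-1-\ln r_{A(a)}(a)\big],$$
$$Z(v)=\big\langle r_A(v)\,\mathbf 1[v\text{ is free and }\kappa_A(v)=0]\big\rangle .$$
Note that $Z(v)=0$ for simple $v$.

**Lemma 3.** $\ \operatorname{avg}(-\ln P(I))\le\operatorname{avg}\big(\sum_{a\in I}C(a)+\sum_{v\notin I}Z(v)\big)$.

*Proof.* Fix $A$, and consider the triples $(I,a,v)$ with $A\subseteq I\in\mathcal F$, $a\in I\setminus A$ and $v\in N_I(a)$. By Lemma 1, the map $(I,a,v)\mapsto(I-a+v,v,a)$ is an involution that preserves the value of $\kappa_A$ at the third entry. Hence $r_A(v)/\kappa_A(v)$ and $r_A(a)/\kappa_A(v)$ have the same sum over these triples. It follows that
$$\sum_{I\supseteq A}R(A)=\sum_{I\supseteq A}\Big(\sum_{a\in I\setminus A}q_A(a)r_A(a)+\sum_{\substack{v\notin I\text{ free}\\ \kappa_A(v)=0}}r_A(v)\Big).$$
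Apply $\ln x\le x-1$ to the first logarithm in Lemma 2. The resulting coefficient of $R(A)$ depends only on $|A|$, so after averaging we may substitute this identity. The claim follows because, given $A_j$, the next vertex is uniform in $I\setminus A_j$. ∎

**Vertices of $I$.** Give each $v\in N(a)$ a *partner*. If $v$ is simple, this is the other end of the edge of $L(v)$. If $v$ is a star, it is an arbitrary fixed leaf. Let $g_a$ be the number of stars in $N(a)$. Let $p_a$ be the number of unordered pairs of simple vertices in $N(a)$ with different partners.

Two further counts depend on the random order:

- $h'_a$ counts the stars in $N(a)$ whose partner follows $a$ and which have another leaf preceding $a$;
- $e_a$ counts the vertices outside $N(a)$ that become blocked when $a$ is added to $A(a)$.

**Lemma 4.** *For every $a\in I$,*
$$C(a)+\ell(D-1)(d_a-\hat d_a)\le\frac12\ln\binom m2-\Lambda u_a+\pi_ap_a+\frac{g_a}{2m}+\frac{3\,\mathbb Eh'_a}{2m^2}+\eta_a\mathbb Ee_a .$$

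*Proof.* We omit the subscript $a$. Let $j$ count the members of $N(a)$ whose partner precedes $a$. Let $h\ge h'$ count the stars in $N(a)$ whose partner follows $a$. Put
$$y=m+j,\qquad i=h'+e,\qquad z=i/y,\qquad \xi=u_+/m\le3/4.$$
At $A=A(a)$ we have $q=(y-u+h)/2$ and $r=2/(y+i)$. Therefore
$$qr-1-\ln r=\ln\frac y2+\frac{h-u}y+f(z)+\frac{u-h}y\cdot\frac z{1+z},\tag{3}$$
where $f(z)=\ln(1+z)-z/(1+z)$. Differentiation gives $f(z)\le z/4$ and $f(z)\le z^2/(2(1+z))$ for $z\ge0$.

*The last two terms of (3).* Let $\varepsilon=0$ if $u\le0$, and otherwise let
$$\varepsilon=\max\Big\{\frac{(u-1)(u-2)}{2m^2},\ 0.46\Big(\xi-\frac38\Big)\Big\}.$$
We claim that
$$f(z)+\frac{u_+-h'}y\cdot\frac z{1+z}\le\eta e+\frac{3h'}{2m^2}+\varepsilon.\tag{4}$$
For fixed $i$ both sides are affine in $h'$, so it suffices to check $h'=i$ and $h'=0$.

If $h'=i$, the left side is at most $i(u_+-i/2)_+/m^2$. This vanishes for $u\le0$. For $u\ge1$, use $i(2u-3-i)\le(u-1)(u-2)$, which holds for all integers $i$.

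If $h'=0$, then $z\le e/m$, and it suffices to show that $f(z)+\xi z/(1+z)\le m\eta z+\varepsilon$.

- Suppose $\xi\le0.3$, so that $m\eta=1/4+\xi/2$. For $z\ge1$ use $f(z)\le z/4$. For $z\le1$ use $(z/2+\xi)/(1+z)\le1/4+\xi/2$.
- Suppose $\xi>0.3$, so that $m\eta=2/5$. The function $G(\xi)=\max_{z\ge0}\big(f(z)+\xi z/(1+z)-2z/5\big)$ is convex. The derivative in $z$ is $(z+\xi)/(1+z)^2-2/5$, so $G(\xi)=0$ for $\xi\le3/8$. For $\xi=3/4$ the maximum is at $z=(1+\sqrt{15})/4$ and is less than $0.1725$. By convexity, $G(\xi)\le0.46(\xi-3/8)_+$.

This proves (4).

*The first two terms of (3).* Put $W=m(m+d)$ and $X=j(d-j)$, so that $(m+j)(m+d-j)=W+X$. Let $\bar p$ count all unordered pairs in $N(a)$ with different partners. Then $\mathbb EX=\bar p/3$. Reversing the order shows that $j$ and $d-j$ have the same distribution. Hence
$$\mathbb E\ln\frac y2\le\frac12\ln\frac W4+\frac{\bar p}{6W},\qquad
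\mathbb E\frac{-u}y\le-\frac{u(2m+d)}{2W}+\frac{u_+(2m+d)\bar p}{6W^2}.$$
The second bound uses $1/W-X/W^2\le1/(W+X)\le1/W$.

Next, $1/y\le1/m-j/W$. Given two different partners, the first follows $a$ and the second precedes it with probability $1/6$. So
$$\mathbb E\frac hy\le\frac g{2m}-\frac{\bar p-p}{6W}.$$
Finally, with $\omega=u/M$,
$$\frac12\ln\frac W4-\frac{u(2m+d)}{2W}=\frac12\ln\binom m2-\Lambda u-\sigma,\qquad
\sigma=\frac{-\omega-\ln(1-\omega)}2+\frac{\omega^2}{2(1-\omega)}.$$
It remains to prove that
$$p\Big(\frac1{6W}-\pi\Big)+\frac{u_+(2m+d)\bar p}{6W^2}+\varepsilon+\ell(D-1)(d-\hat d)\le\sigma.\tag{5}$$
For $u=0$ this holds because $1/(6W)<\ell$. For $u\ne0$ the coefficient of $p$ is nonnegative, and we replace $p$ and $\bar p$ by $\binom d2$.

*Case $u<0$.* Write $d=D+1+x$ with $x\ge0$. The second bound on $f$ gives $\sigma\ge3\omega^2/(4(1-\omega))$. Multiply (5) by $12m(M-1)(m+d)$. The left side becomes
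$$3(m-1)+(5m^2-15m+9)x+(3m-6)x^2,$$
and the right side is at least $(9m-6)(1+x)^2$. For $4\le m\le8$ the difference is at least
$$6m-3+(33m-21-5m^2)x+6mx^2\ \ge\ m(5-10x+6x^2)>0.$$

*Case $u>0$.* Here $1\le u\le6$ and $d\le6-u$. Since $\omega\ge4\xi/7$, the power series of $\sigma$ gives
$$\sigma\ge\tfrac34\omega^2+\tfrac23\omega^3\ge0.244\,\xi^2+0.124\,\xi^3\ge\frac{0.244u^2+0.0155u^3}{m^2}.\tag{6}$$
Let $Q$ be the sum of the first two terms of (5). Then
$$m^2Q=\frac{d(d-1)}{12(m+d)}\Big(\frac{(u-1)m}{M-1}+\frac{u(2m+d)}{m+d}\Big).$$
For $u=1$ we have $\varepsilon=0$ and $m^2Q=d(d-1)(d+2)/(4(2d+3)^2)<0.21$, so (5) holds. For $u\ge2$,
$$m^2Q\le\frac{d(d-1)(3u-1)}{12(2d+u+2)}\le\frac5{12}.$$
For $u=2,\dots,6$, the last numerator in (6) exceeds $1,2,4,8,12$ respectively, while $(u-1)(u-2)/2$ equals $0,1,3,6,10$. This handles the first entry in the definition of $\varepsilon$.

The second entry matters only if $\xi>3/8$. Then either $d\le1$ or $(m,u)\in\{(7,3),(8,4)\}$, so $Q<0.004$. On the other hand,
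$$0.244\,\xi^2+0.124\,\xi^3-0.46(\xi-3/8)>0.01$$
for all $\xi\ge0$, the minimum of this convex function being near $\xi=0.635$. So (5) holds again. ∎

**Pairs with different partners.** We now move the terms $\pi_ap_a$ to neighboring members of $\mathcal F$. For a non-simple $v$, call $w\in I$ *critical* for $v$ if it lies in all but exactly one edge of $L(v)$. Define
$$\chi(v)=\theta_v\,\ell\sum_{w\text{ critical for }v}\hat d_w,$$
where $\theta_v=1/2$ if $L(v)$ consists of two disjoint edges, and $\theta_v=1$ otherwise.

**Lemma 5.**
$$\operatorname{avg}\sum_{a\in I}\pi_ap_a\le\operatorname{avg}\Big(\sum_{w\in I}\ell(D-1)(d_w-\hat d_w)+\sum_{v\text{ non-simple}}\chi(v)\Big).$$

*Proof.* Take simple vertices $v,w\in N_I(a)$ with respective partners $b\ne c$. By Lemma 1, we can fix $z\in I-a$ with $\{v,w,z\}\in E$.

If $z\ne c$, consider $J=I-c+w\in\mathcal F$. The graph $L_J(v)$ contains $\{w,z\}$, and its only edge avoiding $w$ is $\{a,b\}$. So $v$ is non-simple in $J$, and $w$ is critical for it. Call $(J,v,w)$ a *target* of the pair. If $z\ne b$, there is a symmetric target with $v$ and $w$ interchanged.

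Divide $\pi_a$ equally among the one or two targets. If $(J,v,w)$ receives the whole amount, then $z=b$, so $L_J(v)$ has two intersecting edges. Thus every payment to $(J,v,w)$ is at most $\theta_v\ell$, with $\theta_v$ taken in $J$.

By Lemma 1, the only edge of $L_J(c)$ is $\{w,a\}$. So $c\in N_J(w)$, and $(J,w,c)$ determines $I$ and $a$. With $d_w$ taken in $J$, this has two consequences.

- A fixed target $(J,v,w)$ receives at most $\theta_v\ell d_w$.
- For fixed $(J,w,c)$, the payments over all $v$ total at most $\pi_a(d_a-1)\le\ell(D-1)$. So the targets with given $J$ and $w$ receive at most $\ell(D-1)d_w$ in total.

Charge the fraction $\hat d_w/d_w$ of each payment to $v$, and the rest to $w$. ∎

**Vertices outside $I$.** For a non-simple $v$, let $K(v)$ be the sum of $Z(v)$, $\chi(v)$ and the contribution of $v$ to
$$\sum_{a\in I}\Big(\frac{g_a}{2m}+\frac{3\,\mathbb Eh'_a}{2m^2}+\eta_a\mathbb Ee_a\Big).$$

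**Lemma 6.** *$K(v)\le\Lambda$ if $v$ is a star, and $K(v)\le2\Lambda$ if $v$ is wide.*

*Proof.* We compute $Z(v)$ from (2). While $v$ is free, $\deg_A(v)$ is at least the number of neighbors of $A$ in $L(v)$. Also, $v$ is counted by at most one $e_a$ in each order, and $\eta_a\le2/(5m)$.

Suppose that $v$ is a star with $k$ leaves. It is free with $\kappa_A(v)=0$ with probability $x(1-x)^k$, so $Z(v)\le2/(k(k+1)(m+k))$. It is counted by $h'$ at its center with probability $1/2-1/(k+1)$. It is counted by $e$ at any given leaf with probability $1/(k(k+1))$.

*Case 1: a star with two leaves.* The critical vertices are the leaves. By (1),
$$K(v)\le\frac1{2m}+\frac1{4m^2}+\frac1{3(m+2)}+\frac1{12m}+2\ell(m-1).$$

*Case 2: a star with at least three leaves.* No vertex is critical, so
$$K(v)\le\frac1{2m}+\frac3{4m^2}+\frac1{6(m+3)}+\frac1{10m}.$$

*Case 3: $L(v)$ is a triangle.* The states in which $A$ contains zero or one of its vertices have weights $1/3$ and $1/2$ in (2). There are three critical vertices, so
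$$K(v)\le\frac2{3m}+\frac1{m+2}+\frac2{5m}+3\ell(m-1).$$

*Case 4: $L(v)$ is a path with three edges.* Then $v$ is free with probability $1-3x^2+2x^3$, giving weight $5/6$. Of this, $1/4$ comes from the states in which $A$ misses the path. There are two critical vertices, so
$$K(v)\le\frac1{2m}+\frac7{6(m+1)}+\frac2{5m}+2\ell(m-1).$$

*Case 5: any other wide vertex.* Now $L(v)$ contains two disjoint edges. If $v$ is free, then $A$ contains none of their four vertices, exactly one, or one from each edge. These states have weights $1/4$, $1/3$ and $1/3$.

We claim that $K(v)-Z(v)\le1/(2m)$. If there are no further edges, each of the four vertices counts $v$ in its $e$ with probability $1/4$, and (1) gives the claim.

If there are $\nu\ge3$ edges, two critical vertices would force $2(\nu-1)-1\le\nu$, which leads to Case 3 or 4. So at most one vertex is critical, and $2/(5m)+\ell(m-1)\le1/(2m)$ gives the claim. Hence
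$$K(v)\le\frac1m+\frac2{3(m+1)}+\frac2{3(m+2)}.$$

The following table completes the proof. The five bounds are rounded up, and $\Lambda$ and $2\Lambda$ are rounded down.

| $m$ | Case 1 | Case 2 | $\Lambda$ | Case 3 | Case 4 | Case 5 | $2\Lambda$ |
|---|---|---|---|---|---|---|---|
| 4 | .2671 | .2207 | .2916 | .5084 | .5084 | .4945 | .5833 |
| 5 | .2124 | .1709 | .2250 | .4134 | .4126 | .4064 | .4500 |
| 6 | .1767 | .1394 | .1833 | .3491 | .3476 | .3453 | .3666 |
| 7 | .1515 | .1177 | .1547 | .3025 | .3004 | .3003 | .3095 |
| 8 | .1326 | .1019 | .1339 | .2670 | .2646 | .2658 | .2678 |

∎

**Theorem 1.** *Let $H$ have $n$ vertices and rank at most 3, let $s=n-\tau(H)$, and let $m\in\{4,\dots,8\}$. Then $H$ has at most*
$$e^\mu=\binom m2^{s/2}\exp\Big(\Big(\frac1{2m}+\frac1{2m-2}\Big)(2n-ms)\Big)$$
*minimum transversals. Given $\tau(H)$, they can all be listed in time $O^*(e^\mu)$, with failure probability at most $2^{-n}$. In particular, if $\tau(H)=(1-2/m)n$, then $e^\mu=\binom m2^{n/m}$.*

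*Proof.* Assume first that $s\ge3$, and let $\mathcal F$ be a closed family of sets of size $s$. Suppose that $I\in\mathcal F$ has $n_1$ stars and $n_0$ wide vertices. Simple vertices, stars and wide vertices lie in two, one and zero sets $N(a)$, respectively. Therefore
$$-\sum_{a\in I}u_a=2n-ms-n_1-2n_0.$$
Lemmas 3–6 now give
$$\operatorname{avg}(-\ln P(I))\le\mu+\operatorname{avg}\Big(\sum_{v\text{ non-simple}}K(v)-\Lambda n_1-2\Lambda n_0\Big)\le\mu.$$
By Jensen's inequality,
$$\sum_{I\in\mathcal F}P(I)\ge|\mathcal F|\,e^{-\mu}.\tag{7}$$
The left side is at most 1. Taking $\mathcal F$ to consist of all maximum independent sets proves the counting bound.

Now apply (7) to a single component under exchanges. Step 1 misses it with probability at most $e^{-2n}$, and there are at most $2^n$ components. If none is missed, Step 2 finds every maximum independent set, spending polynomial time on each.

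For $s\le2$, exhaustive search takes polynomial time. The counting bound is trivial for $s=0$. For $s\in\{1,2\}$ it follows by applying the bound to three disjoint copies of $H$. ∎

## 4 Minimal transversals

Maximal independent sets need not form closed families, because an exchange can destroy maximality. Lemma 2 alone still gives the following bound. Put $\gamma(\rho)=\int_0^1\ln(1+\rho+\rho x)\,dx$.

**Theorem 2.** *Let $H$ have $n$ vertices and rank at most 3, and let $s=n-t\ge3$. Then $H$ has at most $e^{s\gamma(t/s)}$ minimal transversals of size $t$, and they can be listed in time $O^*(e^{s\gamma(t/s)})$. All minimal transversals can be listed in time $O(1.598^n)$. The failure probability is at most $2^{-n}$.*

*Proof.* Use the greedy process with all weights equal to 1, and put $\rho=t/s$. Let $I$ be a maximal independent set of size $s$. Each $v\notin I$ is blocked by $A_j$ with probability at least $j(j-1)/(s(s-1))$. Hence
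$$\frac{\mathbb ER(A_j)}{s-j}\le1+\rho+\frac{\rho j}{s-1}.$$
By Lemma 2 and concavity,
$$-\ln P(I)\le\sum_{j=0}^{s-1}\ln\Big(1+\rho+\frac{\rho j}{s-1}\Big)\le s\gamma(\rho).$$
The last step holds because the average of a concave function over an equally spaced grid, endpoints included, is at most its integral. The counting bound follows. Moreover, $\lceil2ne^{s\gamma(\rho)}\rceil$ runs miss a given set with probability at most $e^{-2n}$.

The function $\gamma$ is concave, and its tangent at $1.45$ gives $\gamma(\rho)\le0.4686(1+\rho)$. So $s\gamma(t/s)\le0.4686n$ for every $t$, and $e^{0.4686}<1.598$. Complements of size at most 2 are checked directly. ∎

## 5 Lower bounds

We use the known block construction [12, 8].

**Theorem 3.** *Let $m\in\{4,\dots,8\}$ divide $n$. Among $n$-vertex hypergraphs of rank at most 3 with $\tau=(1-2/m)n$, the maximum number of minimum transversals is exactly $\binom m2^{n/m}$. If $n/2\le\tau\le3n/4$ and $n-\tau$ is even, the best bound in Theorem 1 exceeds the maximum by a factor of at most $1.011^n$.*

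*Proof.* The complete 3-uniform hypergraph on $m$ vertices has $\binom m2$ minimum transversals, each of size $m-2$. So $n/m$ disjoint copies attain the bound of Theorem 1.

For the second claim, put $s=n-\tau$ and $F(x)=\frac12\ln\frac{x(x-1)}2$. Take $s/2$ disjoint complete 3-uniform hypergraphs whose orders sum to $n$ and differ by at most one. The logarithm of the number of minimum transversals is $s$ times the value at $2n/s$ of the chord of $F$ between consecutive integers.

If $m$ is the integer nearest to $2n/s$, then $\mu$ is $s$ times the value at $2n/s$ of the tangent to $F$ at $m$. On $[4,8]$ we have $|F''|<0.087$, so the two values differ by at most $0.087/4$. Since $s\le n/2$, the ratio is at most $e^{0.087n/8}<1.011^n$. ∎

## References

1. L. Bodnár. Generalized Turán problem for complete hypergraphs. Preprint, 2023.
2. Y. Caro, Zs. Tuza. Improved lower bounds on $k$-independence. *J. Graph Theory* 15, 1991.
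3. M. Cochefert, J.-F. Couturier, S. Gaspers, D. Kratsch. Faster algorithms to enumerate hypergraph transversals. arXiv:1510.05093.
4. D. de Caen. Extension of a theorem of Moon and Moser on complete subgraphs. *Ars Combin.* 16, 1983.
5. F. V. Fomin, S. Gaspers, D. Lokshtanov, S. Saurabh. Exact algorithms via monotone local search. *J. ACM* 66, 2019.
6. S. Gaspers, E. Lee. Exact algorithms via multivariate subroutines. arXiv:1704.07982.
7. M. Gurumukhani, D. Kleber, R. Paturi, C. Rosin, M. Saks, N. Talebanfard. The exact complexity of Majority in depth-three circuits with bottom fan-in three. arXiv:2601.04072.
8. M. Gurumukhani, M. Künnemann, R. Paturi. On extremal properties of $k$-CNF: capturing threshold functions. arXiv:2412.20493.
9. M. Gurumukhani, R. Paturi, P. Pudlák, M. Saks, N. Talebanfard. Local enumeration and Majority lower bounds. CCC 2024.
10. Z. Lonc, M. Truszczyński. On the number of minimal transversals in 3-uniform hypergraphs. *Discrete Math.* 308, 2008.
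11. R. Paturi, P. Pudlák, F. Zane. Satisfiability coding lemma. *Chicago J. Theoret. Comput. Sci.*, 1999.
12. I. Tomescu. Le nombre maximum de cliques et de recouvrements par cliques des hypergraphes chromatiques complets. *Discrete Math.* 37, 1981.
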